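\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\def\CC{\mathbb{C}}
\def\AC{\mathcal{A}}
\def\CL{\mathcal{C}}
\def\KK{\mathcal{K}}
\def\EE{\mathcal{E}}
\def\gg{\mathfrak{g}}
\def\hh{\mathfrak{h}}
\def\bb{\mathfrak{b}}
\def\uu{\mathfrak{u}}
\def\kk{\mathfrak{k}}
\def\mm{\mathfrak{m}}
\def\nn{\mathfrak{n}}
\def\pp{\mathfrak{p}}
\def\lv{\mathfrak{l}}
\def\st{\mathfrak{s}}
\addtocounter{section}{-1}

\begin{document}
\title{Braided Symmetric Algebras and Symmetric Pairs}
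\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper compares the braided symmetric and exterior algebras of a $U_q(\gg)$-module with the Poisson closures that bound them, for an arbitrary semisimple Lie algebra $\gg$. The comparison gives the growth of all braided symmetric algebras, and a decomposition formula in every rank.

Berenstein and Zwicknagl \cite{BZ} attached to a finite-dimensional $U_q(\gg)$-module $V$ two quadratic algebras, $S_\sigma(V)$ and $\Lambda_\sigma(V)$. Their first main theorem \cite[Theorem 2.21]{BZ} says that the classical limit of each is a quotient of an explicit algebra with cubic relations, the \emph{Poisson closure}. It gives no information on the kernel.

\begin{problem}[{\cite[Problem 2.22]{BZ}}]\label{prob:flat}
For which $V$ is $S_\sigma(V)$ a flat deformation of the Poisson closure?
\end{problem}

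The expectation expressed in \cite{BZ} is that this holds for every simple $V$. Behind it lies a more concrete question.

\begin{problem}\label{prob:decompose}
Decompose the braided symmetric and exterior powers of a simple module $V_\lambda$.
\end{problem}

For $\gg=sl_2$, the cubes were computed in \cite{BZ}, where it was also shown that the fourth exterior power vanishes. Zwicknagl \cite{Z2} found all the symmetric powers, as conjectured in \cite{BZ}. In higher rank, he classified the simple modules for which $S_\sigma(V)$ has the size of the ordinary symmetric algebra \cite{Z1}. Chirvasitu and Tucker-Simmons \cite{CT} computed the difference between the symmetric and exterior cubes of any module, and Hu and Zhang \cite{HZ} treated the seven-dimensional module for $G_2$. We know of no earlier decomposition formula for general highest weights in higher rank.

We give three answers to Problem \ref{prob:flat}. The expectation is false: for some simple $U_q(sl_8)$-modules the kernel is nonzero in degree three (Theorem \ref{th:counter}). However, the kernel is nilpotent for every $\gg$ and every $V$ (Theorem \ref{th:nil}). We describe the common underlying variety in terms of symmetric pairs, and its dimension is the Gelfand--Kirillov dimension of $S_\sigma(V)$. Finally, if $V=V_\lambda$ with $\lambda$ regular, the kernel is zero in all sufficiently large degrees (Theorem \ref{th:regular}).

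In those degrees we also solve the symmetric half of Problem \ref{prob:decompose}: the simple summands are indexed by an explicit set of monomials. For the exterior half, we prove that $\Lambda_\sigma^nV_\lambda=0$ once $n$ exceeds a bound that depends on $\gg$ but not on $\lambda$ (Theorem \ref{th:exterior}). Two questions remain open: singular weights in Theorem \ref{th:regular}, and the best bound in Theorem \ref{th:exterior}.

Our lower bounds rest on Drinfeld's equivalence \cite{D1,D2} and on the quantization of symmetric spaces by Donin and Shnider \cite{DS}. Their argument is reproduced in the Appendix in the form we need. Homogeneous spaces on which the $r$-matrix bracket is Poisson were studied earlier in \cite{DGM,GP}, and Lemma \ref{le:stabilizer} is close to Karolinsky's classification of Lagrangian subalgebras \cite{Kar}.

\section{Definitions and notation}\label{sec:def}

Let $\gg=\uu^-\oplus\hh\oplus\uu$ be a complex semisimple Lie algebra, $\bb=\hh\oplus\uu$, and $G$ the simply connected group. (A center would not affect the normalized braiding.) We fix the invariant form $(\cdot|\cdot)$ used to define $U_q(\gg)$. It is a positive rational combination of the Killing forms of the simple ideals.

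The simple roots are $\alpha_1,\dots,\alpha_r$, and $P_+$ is the set of dominant weights. For a weight $\mu$ put $\mu_i=2(\mu|\alpha_i)/(\alpha_i|\alpha_i)$, and let $H_\mu\in\hh$ be dual to $\mu$. A weight $\lambda\in P_+$ is \emph{regular} if all $\lambda_i>0$. Root vectors are normalized by $(E_\alpha|F_\alpha)=1$, so that $[E_\alpha,F_\alpha]=H_\alpha$. For $\alpha=\alpha_i$ we write $E_i,F_i,H_i$.

Let $t\in\gg\otimes\gg$ be the Casimir tensor and
$$\phi=[t_{12},t_{23}]\in\Lambda^3\gg .$$
Up to sign, $\phi$ is the alternating form $([x,y]\,|\,z)$. A subspace $\mm\subset\gg$ is \emph{null} if this form vanishes on it.

Modules over $U_q(\gg)$ are finite-dimensional, of type 1, and defined over $\CC(q)$. The normalized braiding of $V\otimes V$ is the involution $\sigma=\mathcal R(\mathcal R^2)^{-1/2}$, where $\mathcal R$ is the braiding and the square root is $1$ at $q=1$. Set
$$S_\sigma(V)=T(V)/\langle \mathrm{Im}(\sigma-1)\rangle,\qquad
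\Lambda_\sigma(V)=T(V)/\langle \mathrm{Im}(\sigma+1)\rangle .$$
Their graded components are isomorphic to the braided powers of \cite{BZ} (see \cite[Section 3]{CT}), and we denote them by $S_\sigma^nV$ and $\Lambda_\sigma^nV$.

Choose a lattice $L\subset V$ over the local ring of $q=1$, as in \cite{BZ}, and let $\overline V=L/(q-1)L$. The \emph{classical limit} $\AC_+(V)$ is the reduction modulo $q-1$ of the image of $T(L)$ in $S_\sigma(V)$. The algebra $\AC_-(V)$ is obtained in the same way from $\Lambda_\sigma(V)$. Passing to the classical limit preserves graded characters.

The \emph{Poisson closures} $\CL_+(V)$ and $\CL_-(V)$ are the quotients of $S(\overline V)$ and $\Lambda(\overline V)$ by the ideals generated by the image of $\phi(\overline V^{\otimes3})$. This agrees with \cite{BZ}, because the Schouten square of the skew-symmetrized $r$-matrix is a nonzero multiple of $\phi$. By \cite[Theorem 2.21]{BZ} there are surjections of graded $\gg$-module algebras
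\begin{equation}\label{eq:surj}
\CL_\pm(V)\twoheadrightarrow\AC_\pm(V).
\end{equation}
We denote their kernels by $\KK_\pm(V)$.

Let $\Phi(X,Y)$ be the Knizhnik--Zamolodchikov associator. Its logarithm is a Lie series with no linear term. The element $\Phi=\Phi(ht_{12},ht_{23})$ satisfies the pentagon identity and $\Phi^{321}=\Phi^{-1}$. Write $\tau$ for the permutation of factors.

Drinfeld's theorem (\cite{D1,D2}, \cite[Chapter XIX]{Ka}), applied to each simple ideal, says the following. For $q=e^h$, an algebra isomorphism and a twist, both trivial modulo $h$, transform the quantized enveloping algebra into $U(\gg)[[h]]$ with its usual coproduct, associator $\Phi$ and braiding $\tau e^{ht}$.

Under this transformation $\sigma$ becomes $\tau$. Hence there is an isomorphism $L^{\otimes n}\otimes\CC[[h]]\cong\overline V^{\otimes n}[[h]]$, equal to the identity modulo $h$, which takes $\sigma_{i,i+1}$ to
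\begin{equation}\label{eq:si}
s_i=\Phi_i^{-1}\tau_{i,i+1}\Phi_i,\qquad
\Phi_i=\Phi\big(h(t_{1i}+\dots+t_{i-1,i}),\,ht_{i,i+1}\big).
\end{equation}
Formula \eqref{eq:si} makes sense on $M^{\otimes n}[[h]]$ for any $\gg$-module $M$. It is unchanged if constants are added to the $t_{kl}$.

\begin{definition}
A functional on $M^{\otimes n}$ is \emph{liftable} if it is the constant term of a series $\psi\in(M^{\otimes n})^*[[h]]$ with $\psi\circ s_i=\psi$ for all $i$.
\end{definition}

\begin{lemma}\label{le:lift}
Every liftable functional on $\overline V^{\otimes n}$ factors through $\AC_+(V)_n$.
\end{lemma}

\begin{proof}
The series $\psi$ vanishes on $\sum_i\mathrm{Im}(s_i-1)$, hence on the saturation of this submodule with respect to $h$. The reduction of the saturation modulo $h$ is the kernel of $\overline V^{\otimes n}\to\AC_+(V)_n$.
\end{proof}

\section{Main results}

\subsection{The classical limit and the Poisson closure}
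Let $X(V)\subset\overline V^*$ be the set of closed points of $\operatorname{Spec}\CL_+(V)$.

\begin{definition}
A subalgebra of $\gg$ is \emph{of symmetric type} if it has the form $\lv^\theta\oplus\nn$. Here $\lv\oplus\nn$ is a Levi decomposition of a parabolic subalgebra (possibly $\gg$), and $\theta$ is an automorphism of $\lv$ that preserves the form and satisfies $\theta^2=1$.
\end{definition}

\begin{maintheorem}\label{th:nil}
Let $V$ be any finite-dimensional $U_q(\gg)$-module.

\noindent(a) The ideal $\KK_+(V)$ is nilpotent. In particular, $\operatorname{GKdim}S_\sigma(V)=\dim X(V)$.

\noindent(b) A point of $\overline V^*$ lies in $X(V)$ if and only if it is annihilated by a subalgebra of symmetric type.

\noindent(c) If $V$ is simple, then $G$ has finitely many orbits on the projectivization of $X(V)$, and $\operatorname{GKdim}S_\sigma(V)\le\dim\bb+1$.
\end{maintheorem}

In (a), one cannot replace ``nilpotent'' by ``zero'', even for simple modules.

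\begin{maintheorem}\label{th:counter}
Let $\gg=sl_8$, and let $\lambda\in P_+$ satisfy $(\lambda_1,\lambda_3,\lambda_5,\lambda_7)=(1,7,5,5)$. The simple module of highest weight $3\lambda-\alpha_1-\alpha_3-\alpha_5-\alpha_7$ occurs in both $\CL_+(V_\lambda)_3$ and $\CL_-(V_\lambda)_3$. It occurs in neither $S^3_\sigma V_\lambda$ nor $\Lambda^3_\sigma V_\lambda$. Thus neither map in \eqref{eq:surj} is injective.
\end{maintheorem}

These theorems are proved in Sections \ref{sec:nil} and \ref{sec:counter}.

\subsection{Braided symmetric powers for regular weights}
Introduce commuting variables $c_{ij}=c_{ji}$, $1\le i,j\le r$. Define the weight $|m|$ of a monomial additively, by $|c_{ij}|=\alpha_i+\alpha_j$.

\begin{definition}
A monomial $m$ is \emph{$\lambda$-admissible} if, for all $i,j,k,l$:
\begin{enumerate}
\item[(A1)] if $c_{ij}$ divides $m$, then $(\lambda|\alpha_i)=(\lambda|\alpha_j)$;
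\item[(A2)] if $c_{ij}c_{kl}$ divides $m$, then $(\alpha_i|\alpha_k)=(\alpha_j|\alpha_l)$;
\item[(A3)] if $\lambda_i$ is odd, then $c_{ii}^{(\lambda_i+1)/2}$ does not divide $m$.
\end{enumerate}
\end{definition}

\begin{maintheorem}\label{th:regular}
Let $\lambda\in P_+$ be regular. For all sufficiently large $n$ we have $\KK_+(V_\lambda)_n=0$ and
$$S_\sigma^nV_\lambda\cong\bigoplus_m V_{n\lambda-|m|},$$
where $m$ runs over the $\lambda$-admissible monomials with $n\lambda-|m|\in P_+$.
\end{maintheorem}

The proof is given in Section \ref{sec:regular}. If the numbers $(\lambda|\alpha_i)$ are distinct, only the variables $c_{ii}$ survive and (A2) is automatic. This gives the following.

\begin{corollary}
Suppose the numbers $(\lambda|\alpha_i)$ are positive and pairwise distinct. For large $n$, the module $S_\sigma^nV_\lambda$ is multiplicity-free. Its highest weights are the dominant weights $n\lambda-2\sum k_i\alpha_i$ with integers $k_i\ge0$ such that $2k_i<\lambda_i$ whenever $\lambda_i$ is odd.
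\end{corollary}

For $sl_2$ this is the formula conjectured in \cite[Conjecture 2.37]{BZ}, which is proved in \cite{Z2} for all $n\ge3$.

\begin{example}
For $\gg=sl_4$ and $(\lambda_1,\lambda_2,\lambda_3)=(2,1,2)$, both $c_{11}c_{33}$ and $c_{13}^2$ are admissible. So $V_{n\lambda-2\alpha_1-2\alpha_3}$ has multiplicity two for large $n$.

For any $\gg$ and any regular $\lambda\in2P_+$, all monomials in the $c_{ii}$ are admissible. Then $\dim S_\sigma^nV_\lambda$ grows at least like $n^{\dim\bb}$, so the bound in Theorem \ref{th:nil}(c) is attained for every $\gg$.
\end{example}

\begin{remark}
The weight in Theorem \ref{th:counter} can be chosen regular, so the restriction to large $n$ is necessary. Simplicity is necessary too. If $V_0$ is the trivial module, then $\KK_+(V\oplus V_0)=\KK_+(V)[x]$, where $x$ spans $\overline V_0$. For $V$ as in Theorem \ref{th:counter}, this ideal is nonzero in every degree $n\ge3$.
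\end{remark}

We have not been able to decide whether regularity is necessary.

\begin{problem}
Is $\KK_+(V_\lambda)$ finite-dimensional for singular $\lambda$?
\end{problem}

\subsection{Braided exterior powers}
For $sl_2$ one has $\Lambda^4_\sigma V_\lambda=0$ for all $\lambda$ \cite[Theorem 2.34]{BZ}. In higher rank, \eqref{eq:surj} immediately gives vanishing only in degrees above $\dim V_\lambda$. In Section \ref{sec:exterior} we remove the dependence on $\lambda$.

\begin{maintheorem}\label{th:exterior}
For every nonzero semisimple $\gg$, every $\lambda\in P_+$ and every $n\ge(\dim\gg)^7$, we have $\CL_-(V_\lambda)_n=0$ and $\Lambda^n_\sigma V_\lambda=0$.
\end{maintheorem}

This bound is not optimal. A valid bound must nevertheless grow with $\gg$. The $sl_m$-module $S^2\CC^m$ is flat \cite{Z1}, so its braided exterior algebra is nonzero in degree $m(m+1)/2=\dim\bb+1$.

\begin{problem}
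Is $\Lambda_\sigma^nV_\lambda=0$ for all $\lambda$ and all $n>\dim\bb+1$?
\end{problem}

\section{Proofs of main results}

From now on we work with $\gg$-modules and write $V$ for $\overline V$. We use the following consequence of the Donin--Shnider construction, proved in the Appendix.

\begin{proposition}\label{pr:DS}
Let $M$ be any $\gg$-module, and let $f\in M^*$ be annihilated by a subalgebra of symmetric type. Then $f^{\otimes n}$ is liftable for every $n$.
\end{proposition}

\subsection{Null subspaces and the proof of Theorem \ref{th:nil}}\label{sec:nil}

\begin{lemma}\label{le:null}
If $\mm\subset\gg$ is null, then $\mm\cap\operatorname{Ad}g(\uu^-)=0$ for some $g\in G$. In particular, $\dim\mm\le\dim\bb$.
\end{lemma}

\begin{proof}
By Borel's fixed point theorem, the closure of the orbit of $\mm$ in the Grassmannian contains a $\bb$-stable null subspace $\mm_0$. If $\mm_0$ contained some $F_\alpha$, it would contain $H_\alpha$ and $E_\alpha$, and would not be null. So $\mm_0\subset\bb$ and $\mm_0\cap\uu^-=0$. The last condition is open.
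\end{proof}

\begin{lemma}\label{le:stabilizer}
Let $\st\subset\gg$ be an algebraic subalgebra such that $\mm=\st^\perp$ is null. Then $\st$ is of symmetric type.
\end{lemma}

\begin{proof}
We have $[\st,\mm]\subset\mm$ and $[\mm,\mm]\subset\st$. Hence $\pp=\st+\mm$ is a subalgebra, and $\nn=\st\cap\mm=\pp^\perp$ is the kernel of the form on $\st$.

Our form is proportional to the trace form of a faithful representation. Its kernel on an algebraic subalgebra is therefore the Lie algebra of the unipotent radical. After conjugation we may thus assume $\nn\subset\uu$. Then $\pp=\nn^\perp\supset\bb$, so $\pp$ is parabolic with nilradical $\nn$.

The Levi factor $\lv\cong\pp/\nn$ is the orthogonal direct sum of $\st/\nn$ and $\mm/\nn$. Let $\theta$ be $1$ on the first summand and $-1$ on the second. It is an isometric automorphism, and $\st=\lv^\theta\oplus\nn$.
\end{proof}

We now prove Theorem \ref{th:nil}. For $f\in V^*$ and $a\in V$, define $\partial a\in\gg$ by $(\partial a|x)=f(xa)$. The image of $\partial$ is $\st^\perp$, where $\st$ is the stabilizer of $f$ in $\gg$. The relations of $\CL_+(V)$ hold at $f$ exactly when $([\partial a,\partial b]\,|\,\partial c)=0$ for all $a,b,c$, that is, when $\st^\perp$ is null. By Lemma \ref{le:stabilizer}, every point of $X(V)$ is annihilated by a subalgebra of symmetric type.

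Conversely, let $f$ be annihilated by such a subalgebra. By Proposition \ref{pr:DS} and Lemma \ref{le:lift}, each $f^{\otimes n}$ factors through $\AC_+(V)_n$. So $f$ is a point of $\operatorname{Spec}\AC_+(V)$, and hence of $X(V)$.

This proves (b), and shows that $\CL_+(V)$ and $\AC_+(V)$ have the same closed points. By the Nullstellensatz, $\KK_+(V)$ is nilpotent. Since $S_\sigma(V)$ and $\AC_+(V)$ have the same Hilbert function, (a) follows.

Now let $V$ be simple, and let $f\neq0$ be annihilated by $\lv^\theta\oplus\nn$. Then $f$ is a functional on the simple $[\lv,\lv]$-module $V/\nn V$, invariant under $[\lv,\lv]^\theta$. By Cartan's multiplicity one theorem \cite[Chapter V, \S4]{He}, such a functional is unique up to a scalar. There are finitely many conjugacy classes of parabolic subalgebras, and of involutions of each $[\lv,\lv]$. So there are finitely many orbits of lines $\CC f$. Each has dimension at most $\dim\st^\perp\le\dim\bb$, by Lemma \ref{le:null}. This proves (c). \qed

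\subsection{Rotation angles and the proof of Theorem \ref{th:counter}}\label{sec:counter}

Normalize the form by $(\alpha_i|\alpha_i)=2$. Put $I=\{1,3,5,7\}$ and $\beta=\sum_{i\in I}\alpha_i$, and let $\xi\in V=V_\lambda$ be a highest weight vector.

The roots $\alpha_i$, $i\in I$, are pairwise orthogonal. The weight space $V^{\otimes3}(3\lambda-\beta)$ therefore has a basis obtained from $\xi^{\otimes 3}$ by applying each $F_i$, $i\in I$, to one of the three factors. This identifies it with $\bigotimes_{i\in I}\CC^3$. The highest weight vectors form the subspace $\EE=E^{\otimes4}$, where $E\subset\CC^3$ is the plane with coordinate sum zero.

Let $p_{kl}$ be the transposition of coordinates in $\CC^3$, and let $p^{(i)}_{kl}$ be its action on the factor labeled $i$. For a simple root $\alpha_i$ with $i\in I$,
$$t(F_i\xi\otimes\xi)=\big((\lambda|\lambda)-\lambda_i\big)F_i\xi\otimes\xi+\lambda_i\,\xi\otimes F_i\xi .$$
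The same calculation, using orthogonality, gives on the whole weight space
\begin{equation}\label{eq:tkl}
\tau_{kl}=\prod_{i\in I}p^{(i)}_{kl},\qquad
t_{kl}=(\lambda|\lambda)+\sum_{i\in I}\lambda_i\big(p^{(i)}_{kl}-1\big).
\end{equation}

Consider the Poisson closures first. Let $\EE^+$ and $\EE^-$ be the symmetric and antisymmetric parts of $\EE$. They have equal dimension, since $E\otimes\mathrm{sgn}\cong E$. The multiplicity of $V_{3\lambda-\beta}$ in $\CL_\pm(V)_3$ is the dimension of the cokernel of $\phi:\EE^\mp\to\EE^\pm$.

By \eqref{eq:tkl}, $\phi=\sum_i\lambda_i^2[p^{(i)}_{12},p^{(i)}_{23}]$. Let $e_\pm\in E$ be the eigenvectors of the three-cycles. The operator $[p_{12},p_{23}]$ has opposite eigenvalues on them. Since $1^2+7^2=5^2+5^2$, the vector
$$w=e_+\otimes e_+\otimes e_-\otimes e_-$$
is killed by $\phi$, and so is $\tau_{12}w$. These two vectors are linearly independent and fixed by three-cycles. Thus $w\pm\tau_{12}w$ is a nonzero element of $\EE^\pm\cap\ker\phi$, and both cokernels are nonzero.

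For the braided cubes, it suffices to show that $s_1s_2$ does not have the eigenvalue $1$ on $\EE((h))$. Indeed, the coinvariants of $s_1,s_2$ then vanish, and so do those of $-s_1,-s_2$.

Since $\log\Phi$ is a Lie series, \eqref{eq:tkl} shows that $s_j$ is the tensor product of four reflections $\rho_j$ of $E[[h]]$. They are given by \eqref{eq:si} with $\tau_{kl}=p_{kl}$ and $t_{kl}=ap_{kl}$, for $a=1,7,5,5$.

Fix $a$ and put $y=ah$. The corresponding braid operators are
$$T_j=\rho_je^{y\rho_j}=\rho_j\cosh y+\sinh y .$$
The full twist is $(T_1T_2)^3=e^{2y(p_{12}+p_{13}+p_{23})}$, which equals $1$ on $E$. So the eigenvalues of $T_1T_2$ are cube roots of unity, and reduction modulo $h$ gives $\operatorname{tr}T_1T_2=-1$. Since $\operatorname{tr}\rho_j=0$, we get
$$\operatorname{tr}\rho_1\rho_2=-\frac{1+2\sinh^2y}{\cosh^2y}=-1-\tanh^2y .$$
As $\det\rho_1\rho_2=1$, the eigenvalues of $\rho_1\rho_2$ are $\exp(\pm\sqrt{-1}\,\vartheta_a)$, where
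$$\vartheta_a=\frac{2\pi}3+\frac{a^2h^2}{\sqrt3}-\frac{a^4h^4}{2\sqrt3}+O(h^6).$$

An eigenvalue $1$ of $s_1s_2$ would give signs $\epsilon_i$ with $\sum_i\epsilon_i\vartheta_{\lambda_i}\in2\pi\mathbb Z$. The constant term forces two signs of each kind. The coefficient of $h^2$ then forces the splitting $\{1,7\},\{5,5\}$. But $1^4+7^4\ne5^4+5^4$, so the coefficient of $h^4$ is nonzero. This contradiction proves Theorem \ref{th:counter}. \qed

\subsection{Slices and the proof of Theorem \ref{th:regular}}\label{sec:regular}

We invert a highest weight vector and restrict to a slice for the unipotent group. The admissible monomials will be shown to span the functions on the slice for $\CL_+$, and to be linearly independent on the slice for $\AC_+$. A local cohomology argument then removes the localization.

Let $V=V_\lambda$ with $\lambda$ regular, let $\xi$ be a highest weight vector, and let $\mathbf U\subset G$ have Lie algebra $\uu$. For a quotient $B$ of $S(V)$ by a homogeneous $G$-stable ideal, put
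$$B_\xi=B[\xi^{-1}],\qquad R(B)=B/(\xi-1,\ \uu^-\xi).$$
Grade $R(B)$ by giving weight $\beta$ to the images of elements of degree $n$ and weight $n\lambda-\beta$. The next lemma is a case of the local structure theorem of \cite{BLV}.

\begin{lemma}\label{le:slice}
We have $B_\xi\cong\CC[\mathbf U]\otimes R(B)[\xi^{\pm1}]$, functorially in $B$. For each $n$, the projection $(B_\xi)_n^{\mathbf U}\to R(B)$ is bijective.
\end{lemma}

\begin{proof}
In the notation of Section \ref{sec:nil}, $f\mapsto\partial\xi/f(\xi)$ is a $\mathbf U$-equivariant map from $\{f\in V^*:f(\xi)\ne0\}$ to $H_\lambda+\uu$. Since $\lambda$ is regular, $\mathbf U$ acts simply transitively on $H_\lambda+\uu$. The fiber over $H_\lambda$ is cut out by $\uu^-\xi$. So every $\mathbf U$-stable closed subscheme of the source is the product of $\mathbf U$ with its intersection with this fiber.
\end{proof}

Write $\CL=\CL_+(V)$, $\AC=\AC_+(V)$ and $R=R(\CL)$. Let $f:\CL_\xi\to R$ be the projection, and specialize the variables by
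$$c_{ij}=f(F_iF_j\xi)/(\lambda|\alpha_i)\in R .$$

\begin{proposition}\label{pr:upper}
We have $c_{ij}=c_{ji}$, these elements generate $R$, and all non-admissible monomials in them vanish. Moreover, let $z\in\CL_\xi^{\mathbf U}$ have dominant weight $\mu$. Then
\begin{equation}\label{eq:singular}
f(F_i^{\mu_i+1}z)=
\begin{cases}
0&\text{if $\mu_i$ is even},\\
\kappa\,c_{ii}^{(\mu_i+1)/2}f(z)&\text{if $\mu_i$ is odd},
\end{cases}
\end{equation}
with $\kappa\in\CC^\times$.
\end{proposition}

\begin{proof}
For $a\in\CL_\xi$, define $\partial a\in\gg\otimes R$ by $(\partial a|x)=f(xa)$ for $x\in\gg$. Let $\mm$ be the $R$-span of these elements, and let $\kk=\mm^\perp\subset\gg\otimes R$. Thus $\sum x_s\otimes r_s$ lies in $\kk$ if and only if $\sum r_sf(x_sa)=0$ for all $a$. It follows that $\kk$ is a Lie subalgebra. The relations of $\CL$ and the Leibniz rule give $[\mm,\mm]\subset\kk$.

For positive roots $\alpha,\gamma$ put $b_{\alpha\gamma}=f(F_\gamma F_\alpha\xi)$. Since $f(\uu^-\xi)=0$, this matrix is symmetric, and
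$$\partial\xi=H_\lambda,\qquad
\partial(F_\alpha\xi)=(\lambda|\alpha)F_\alpha+\sum_\gamma b_{\alpha\gamma}E_\gamma .$$
Pairing $[H_\lambda,\partial(F_\alpha\xi)]\in\kk$ with $\partial(F_\gamma\xi)$ gives
$$\big((\lambda|\gamma)^2-(\lambda|\alpha)^2\big)b_{\alpha\gamma}=0 .$$
So $c_{\alpha\gamma}=b_{\alpha\gamma}/(\lambda|\alpha)$ is symmetric and vanishes unless $(\lambda|\alpha)=(\lambda|\gamma)$. This accounts for (A1).

Define $c:\uu^-\to\uu\otimes R$ by $cF_\alpha=\sum_\gamma c_{\alpha\gamma}E_\gamma$. Then $x+cx\in\mm$ for all $x\in\uu^-$. Bracketing with $H_\lambda$ shows that $x-cx\in\kk$. Both $[x+cx,y+cy]$ and $[x-cx,y-cy]$ therefore lie in $\kk$, whence
\begin{equation}\label{eq:two}
[x,y]+[cx,cy]\in\kk,\qquad [x,cy]+[cx,y]\in\kk .
\end{equation}
The first relation puts $c[x,y]+[cx,cy]$ in $\kk\cap(\uu\otimes R)$. This intersection is zero, as one sees by pairing with the elements $\partial(F_\gamma\xi)$. Hence $c$ maps $[\uu^-,\uu^-]$ into $[\uu,\uu]\otimes R$. By symmetry, $c_{\alpha_i\gamma}=0$ for non-simple $\gamma$. The relation $F_i-cF_i\in\kk$ now reads
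\begin{equation}\label{eq:recursion}
f(F_ia)=\sum_jc_{ij}f(E_ja),\qquad a\in\CL_\xi .
\end{equation}
By induction on weights, $f(V)$ lies in the subalgebra generated by the $c_{ij}$. So these elements generate $R$.

The second relation in \eqref{eq:two}, with $x=F_i$ and $y=F_j$, gives $c_{ij}(H_j-H_i)\in\kk$. Apply it to $F_kF_l\xi$ and use (A1):
$$(\alpha_i-\alpha_j\,|\,\alpha_k+\alpha_l)\,c_{ij}c_{kl}=0 .$$
Exchanging the two pairs gives $(\alpha_i+\alpha_j\,|\,\alpha_k-\alpha_l)\,c_{ij}c_{kl}=0$. The sum of the two equations is
$$2\big((\alpha_i|\alpha_k)-(\alpha_j|\alpha_l)\big)c_{ij}c_{kl}=0,$$
which accounts for (A2).

For $z$ as in the statement, \eqref{eq:recursion} gives $f(F_iz)=0$ and, for $k\ge1$,
$$f(F_i^{k+1}z)=\tfrac12(\alpha_i|\alpha_i)\,k(\mu_i-k+1)\,c_{ii}\,f(F_i^{k-1}z).$$
This proves \eqref{eq:singular}. Taking $z=\xi$ and using $F_i^{\lambda_i+1}\xi=0$ accounts for (A3).
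\end{proof}

An admissible monomial may pair two simple roots of different lengths. Such a pairing does not come from an involution of a Levi subalgebra, so we will change the lengths. The next lemma allows this. It is in the spirit of \cite{SV}.

\begin{lemma}\label{le:change}
Let $\beta=\sum_{i\in I}b_i\alpha_i$ with all $b_i>0$. Let $\gg'$ be semisimple with simple roots $\alpha_i'$, $i\in I$, and let $V'$ be a simple $\gg'$-module with highest weight $\lambda'$ and highest weight vector $\xi'$. Suppose that, for $i,j\in I$,
$$(\lambda'|\alpha_i')=(\lambda|\alpha_i),\qquad(\alpha_i'|\alpha_j')=(\alpha_i|\alpha_j),$$
except that the second equality may fail when $i=j$ and $b_i=1$. Write $\gamma\mapsto\gamma'$ for the substitution $\alpha_i\mapsto\alpha_i'$.

Then $F_{i_1}\cdots F_{i_k}\xi\mapsto F_{i_1}\cdots F_{i_k}\xi'$ defines isomorphisms $V(\lambda-\gamma)\cong V'(\lambda'-\gamma')$ for $0\le\gamma\le\beta$. The induced isomorphism
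$$V^{\otimes n}(n\lambda-\beta)\cong V'^{\otimes n}(n\lambda'-\beta')$$
commutes with the operators \eqref{eq:si}.
\end{lemma}

\begin{proof}
We have
$$E_jF_{i_1}\cdots F_{i_k}\xi=\sum_{a:\,i_a=j}(\alpha_j\,|\,\lambda-\alpha_{i_{a+1}}-\dots-\alpha_{i_k})\,F_{i_1}\cdots\widehat{F_{i_a}}\cdots F_{i_k}\xi .$$
The number $(\alpha_j|\alpha_j)$ appears only if $j$ occurs twice in the word. A vector of weight $\lambda-\gamma$ in a simple module is zero if and only if all monomials in the $E_j$ of weight $\gamma$ kill it. So the stated maps are well-defined isomorphisms. They commute with the $E_j$ and $F_j$ within this range of weights.

The space $(V\otimes V)(2\lambda-\gamma)$ is spanned by vectors $F_{i_1}\cdots F_{i_k}z$, where $z$ is a highest weight vector of weight $2\lambda-\delta$ and $\delta=\sum g_i\alpha_i\le\gamma$. By the formula for the Casimir eigenvalue, $t$ acts on such a vector by
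$$(\lambda|\lambda)-2(\lambda|\delta)+\sum_i\binom{g_i}2(\alpha_i|\alpha_i)+\sum_{i<j}g_ig_j(\alpha_i|\alpha_j).$$
Apart from the first term, this is the same for $V'$. Thus the $t_{kl}$ agree up to additive constants, and the $s_i$ agree.
\end{proof}

\begin{proposition}\label{pr:lower}
The images of the admissible monomials in $R(\AC)$ are linearly independent.
\end{proposition}

\begin{proof}
Let $m\neq1$ be admissible, with $|m|=\beta=\sum_{i\in I}b_i\alpha_i$ and all $b_i>0$. It suffices to construct a functional on $R(\AC)_\beta$ that is $1$ on $m$ and $0$ on all other monomials of weight $\beta$.

\emph{Step 1: an involution.} Suppose $c_{ij}$ and $c_{ik}$ divide $m$, with $j\ne k$. Then (A2) gives $(\alpha_i|\alpha_i)=(\alpha_j|\alpha_k)\le0$, which is impossible. So each $i\in I$ has a unique partner $\bar i$ such that $c_{i\bar i}$ divides $m$. The monomial $m$ is the only monomial of weight $\beta$ in the variables $c_{i\bar i}$.

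By (A2), $(\alpha_i|\alpha_j)=(\alpha_{\bar i}|\alpha_{\bar j})$ for $i\ne j$. The same holds for $i=j$, except possibly when $\bar i\neq i$ and $b_i=b_{\bar i}=1$.

In the Gram matrix of $(\alpha_i)_{i\in I}$, replace the diagonal entry $(\alpha_i|\alpha_i)$ by the larger of $(\alpha_i|\alpha_i)$ and $(\alpha_{\bar i}|\alpha_{\bar i})$. The new matrix is positive definite and invariant under $i\mapsto\bar i$. Each of its Cartan numbers is an old Cartan number, for either $(i,j)$ or $(\bar i,\bar j)$. It therefore defines a semisimple Lie algebra $\gg'$ with an invariant form.

Define $\lambda'$ by $(\lambda'|\alpha_i')=(\lambda|\alpha_i)$. By (A1), $\lambda'_i=\lambda'_{\bar i}$, and this number is $\lambda_i$ or $\lambda_{\bar i}$. So $\lambda'$ is dominant integral, and Lemma \ref{le:change} applies.

Let $\theta$ be the isometric involution of $\gg'$ given by
$$F_i\mapsto-E_{\bar i},\qquad E_i\mapsto-F_{\bar i},\qquad H_i\mapsto-H_{\bar i},$$
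and let $\kk'$ be its fixed subalgebra.

\emph{Step 2: a functional.} Let $M$ be the Verma module of $\gg'$ with highest weight $\lambda'$ and generator $\xi'$. We have $\gg'=\kk'+\bb'$. The intersection $\kk'\cap\bb'$ is spanned by the elements $H_i-H_{\bar i}$, on which $\lambda'$ vanishes. By the PBW theorem, there is a unique $\kk'$-invariant $\varphi\in M^*$ with $\varphi(\xi')=1$.

Since $x+\theta x\in\kk'$, the functional $\varphi$ vanishes on $(\uu')^-\xi'$, and $\varphi(F_ia)=\varphi(E_{\bar i}a)$ for all $a$. In particular,
\begin{equation}\label{eq:value}
\varphi(F_iF_j\xi')=\delta_{\bar i,j}\,(\lambda|\alpha_i).
\end{equation}

Let $M_i\subset M$ be generated by the singular vector $z_i=F_i^{\lambda_i'+1}\xi'$, so that $V'=M/\sum M_i$. Call $i$ \emph{odd} if $\bar i=i$ and $\lambda_i$ is odd.

If $i$ is not odd, then $\varphi(z_i)=0$. For $\bar i\ne i$ this holds because $E_{\bar i}$ kills every $F_i^k\xi'$. For $\bar i=i$ it follows as in \eqref{eq:singular}. Since $M_i=U(\kk')z_i$, we get $\varphi(M_i)=0$. Thus $\varphi$ descends to the quotient $M'$ of $M$ by the $M_i$ with $i$ not odd.

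If $i$ is odd, then $b_i<\lambda_i$ by (A3). So $M_i$ has no weights $\lambda'-\gamma'$ with $\gamma\le\beta$. Hence $M'$ and $V'$ coincide in these weights.

\emph{Step 3: lifting.} By Proposition \ref{pr:DS} for $\gg'$, the functional $\varphi^{\otimes n}$ on $M'^{\otimes n}$ is liftable. The operators $s_i$ preserve weight spaces, so its component of weight $n\lambda'-\beta'$ is liftable too.

Use Lemma \ref{le:change} to transfer $\varphi$ to the spaces $V(\lambda-\gamma)$ with $\gamma\le\beta$, and extend it by zero. The result is a character of $S(V)$ that kills $\xi-1$. It also kills $\uu^-\xi$, because root vectors are iterated commutators of the $F_i$. By Lemmas \ref{le:change} and \ref{le:lift}, its restriction to $S^n(V)(n\lambda-\beta)$ factors through $\AC_n$ for every $n$.

It therefore defines a functional on $R(\AC)_\beta$. By \eqref{eq:value}, this functional is $1$ on $m$ and $0$ on the other monomials of weight $\beta$.
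\end{proof}

We can now prove Theorem \ref{th:regular}. By Propositions \ref{pr:upper} and \ref{pr:lower}, the admissible monomials form a basis of $R$, and $R\to R(\AC)$ is an isomorphism. By Lemma \ref{le:slice}, so is $\CL_\xi\to\AC_\xi$. Thus $\KK_+(V)$ lies in the kernel $\mathcal T$ of $\CL\to\CL_\xi$.

A $\gg$-stable ideal of $\CL$ that contains a power of $\xi$ has $\gg$-stable radical, and this radical contains $V$. Such an ideal therefore contains $\CL_k$ for large $k$. Applied to the annihilator of $\mathcal T$, this shows that $\mathcal T$ is finite-dimensional. Hence $\KK_+(V)_n=0$ for large $n$.

Put $B=\CL/\mathcal T\subset\CL_\xi$, and let $W\subset(\CL_\xi)_n$ be a finite-dimensional $\gg$-submodule. Apply the same observation to the ideal $\{a:aW\subset B\}$. It shows that the image of $W$ in $\CL_\xi/B$ lies in
$$H^0_{B_+}(\CL_\xi/B)\cong H^1_{B_+}(B),$$
where $B_+$ is the irrelevant ideal. This local cohomology module vanishes in large degrees. So, for large $n$, the module $\AC_n=B_n$ is the sum of all finite-dimensional submodules of $(\CL_\xi)_n$.

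By Lemma \ref{le:slice}, $(\CL_\xi)_n^{\mathbf U}$ has a basis $\{z_m\}$ indexed by the admissible monomials, where $f(z_m)=m$ and $z_m$ has weight $\mu=n\lambda-|m|$. It remains to show that $z_m$ generates a finite-dimensional module when $\mu$ is dominant and $n\ge2$. For this we need $F_i^{\mu_i+1}z_m=0$ for each $i$.

This vector is $\mathbf U$-invariant, so it vanishes if its image under $f$ does. By \eqref{eq:singular}, the image can be nonzero only if $\mu_i$ is odd and $c_{ii}^{(\mu_i+1)/2}m$ is admissible. Suppose this is the case, and let $e$ be the exponent of $c_{ii}$ in $m$.

By (A2), $(\alpha_i|\alpha_k)=(\alpha_i|\alpha_l)$ for every $c_{kl}$ dividing $m$. This common value is nonpositive unless $k=l=i$. So $n\lambda_i-\mu_i$ is even and at most $4e$. In particular, $\lambda_i$ is odd, and (A3) gives $2e+\mu_i<\lambda_i$. Then
$$n\lambda_i\le\mu_i+4e<2\lambda_i,$$
contrary to $n\ge2$. This completes the proof of Theorem \ref{th:regular}. \qed

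\subsection{PBW filtrations and the proof of Theorem \ref{th:exterior}}\label{sec:exterior}

We filter the tensor factors using several different Borel subalgebras. The leading terms of the relations then do not depend on $\lambda$. Set
$$d=\dim\gg,\qquad N=\dim\uu,\qquad p=\lfloor d^2/4\rfloor+1,\qquad e=\binom{p-1}2 .$$

\begin{lemma}\label{le:borels}
There are Borel subalgebras $\bb_1,\dots,\bb_p$, with nilradicals $\uu_1,\dots,\uu_p$, such that no null subspace meets every $\uu_s$ nontrivially.
\end{lemma}

\begin{proof}
Fix a null subspace. By Lemma \ref{le:null}, the Borel subalgebras whose nilradicals meet it nontrivially form a proper closed subset of the flag variety, which has dimension $N$. The null subspaces lie in Grassmannians of dimension at most $d^2/4$. So the unsuitable $p$-tuples form a set of dimension at most $d^2/4+p(N-1)<pN$.
\end{proof}

Fix such $\bb_s$ and put $Y_s=\gg/\bb_s=\uu_s^*$.

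\begin{lemma}\label{le:koszul}
For any $y_s\in Y_s$, the tensor $\bigotimes_sy_s^{\otimes e}\in\bigotimes_sY_s^{\otimes e}$ is a sum of tensors, each having the image of $\phi$ in some three positions.
\end{lemma}

\begin{proof}
For $s<s'<s''$, the image of $\phi$ in $Y_s\otimes Y_{s'}\otimes Y_{s''}$ is a section of a line bundle on $\prod_s\mathbb P(\uu_s)$. Since $\phi$ is alternating, a common zero of these sections would span a null subspace. By Lemma \ref{le:borels} there is no common zero, so their Koszul complex is exact.

Each index occurs in exactly $e$ triples. After twisting by $\mathcal O(e,\dots,e)$, all terms of the complex are sums of line bundles of nonnegative multidegree. These have no higher cohomology, so the complex stays exact on global sections. Therefore $\prod_sy_s^e$ lies in the ideal of $\bigotimes_sS(Y_s)$ generated by the sections. Now apply the symmetrization maps $S^e(Y_s)\to Y_s^{\otimes e}$.
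\end{proof}

Let $n=p(Ne+1)$. Since $p\le d^2$ and $Ne+1\le d^5$, we have $n\le d^7$. As $\CL_-(V)$ is generated in degree one, it suffices by \eqref{eq:surj} to show that the multiplication map $\pi:V^{\otimes n}\to\CL_-(V)_n$ is zero. We know that $\pi\circ\phi_{abc}=0$ for any three distinct positions $a,b,c$.

Divide the positions into $p$ blocks of size $Ne+1$. Let $\xi_s\in V$ be a highest weight vector for $\bb_s$. Filter each factor in block $s$ by the subspaces $U_{\le k}(\gg)\xi_s$, and filter $V^{\otimes n}$ by total degree. The associated graded space is a quotient of the polynomial ring
$$\mathcal S=\bigotimes_sS(Y_s)^{\otimes(Ne+1)}.$$
The operator $\phi_{abc}$ raises the filtration degree by at most three. On the graded space it acts as multiplication by the image $\bar\phi_{abc}\in\mathcal S$ of $\phi$.

Suppose $\pi\neq0$, and let $k$ be the lowest filtration degree on which $\pi$ is nonzero. Then $\pi$ induces a nonzero linear map $\bar\pi$ on $\mathcal S_k$, which vanishes on all multiples of the $\bar\phi_{abc}$. Choose bases of the $Y_s$, and consider a monomial in $\mathcal S_k$.

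If two positions in some block $s$ have degree zero, the monomial is represented by a tensor with $\xi_s$ in both. Since $\xi_s\wedge\xi_s=0$, it is killed by $\bar\pi$.

Otherwise each block has at least $Ne$ positions of positive degree. As $\dim Y_s=N$, some basis vector $y_s$ divides the monomial in at least $e$ positions of block $s$. By Lemma \ref{le:koszul}, the monomial lies in the ideal generated by the $\bar\phi_{abc}$, so again it is killed by $\bar\pi$.

Thus $\bar\pi=0$, a contradiction. This proves Theorem \ref{th:exterior}. \qed

\section{Appendix: Quantum symmetric spaces}

We prove Proposition \ref{pr:DS}. The argument is that of Donin and Shnider \cite[Section 4]{DS}, written for a coalgebra so that it applies to arbitrary modules.

Let $f$ be annihilated by $\lv^\theta\oplus\nn$, so that $f$ factors through $M/\nn M$. Let $t_\lv$ be the Casimir tensor of $\lv$. Every term of $t-t_\lv$ has one factor in $\nn$. Hence the projection $M^{\otimes n}\to(M/\nn M)^{\otimes n}$ intertwines $t_{kl}$ with $(t_\lv)_{kl}$. We may therefore replace $\gg$ by $\lv$, $t$ by $t_\lv$, and $M$ by $M/\nn M$. Then $\Phi$ is $\theta$-invariant.

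Write $\lv=\kk\oplus\mm$ for the $\pm1$-eigenspaces of $\theta$, and put $Q=U(\lv)/\kk U(\lv)$. This is a coalgebra in right $U(\lv)$-modules, with coproduct $\Delta$. Symmetrization identifies it with the coalgebra $S(\mm)$, compatibly with $\kk$ and $\theta$.

The cobar complex $(Q^{\otimes\bullet},d)$ has cohomology $\Lambda^\bullet\mm$ \cite[Chapter XVIII]{Ka}. Taking $(\kk,\theta)$-invariants is exact, because $\kk$ is reductive in $\lv$. Since $\theta=-1$ on $\Lambda^3\mm$, the invariant subcomplex has $H^3=0$.

A $(\kk,\theta)$-invariant element $J\in Q^{\otimes2}[[h]]$ defines a map of right modules $\delta:Q\to Q^{\otimes2}[[h]]$ by $\delta(1)=J$. We claim that $J$ can be chosen so that $J\equiv1\otimes1\pmod h$ and
\begin{equation}\label{eq:coassoc}
J^{21}=J,\qquad\big((1\otimes\delta)J\big)\,\Phi=(\delta\otimes1)J .
\end{equation}

Suppose $J$ is symmetric and the two sides of the second equation differ by $h^k\zeta$ modulo $h^{k+1}$, where $k\ge1$. Then $\zeta\in Q^{\otimes3}$ is invariant. Compare the five bracketings of the fourfold coproduct. Along the five edges of the pentagon, their discrepancies at order $h^k$ are the five terms of $d\zeta$. The pentagon identity therefore gives $d\zeta=0$. So $\zeta=d\eta$ for an invariant $\eta$, where
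$$d\eta=1\otimes\eta-(\Delta\otimes1)\eta+(1\otimes\Delta)\eta-\eta\otimes1 .$$

Reversing the three factors interchanges $(1\otimes\delta)J$ and $(\delta\otimes1)J$, and inverts $\Phi$. Hence $\zeta^{321}=-\zeta$. Since $d(\eta^{21})=-(d\eta)^{321}$, we may replace $\eta$ by its symmetrization. Then $J-h^k\eta$ satisfies \eqref{eq:coassoc} modulo $h^{k+1}$. The claim follows by induction.

Let $J_n\in Q^{\otimes n}[[h]]$ be obtained from $1$ by applying $\delta$ repeatedly to the first factor. The formula $(u,a)\mapsto f(ua)$ defines a pairing $Q\times M\to\CC$. Through it, $J_n$ gives a series $\psi\in(M^{\otimes n})^*[[h]]$ with constant term $f^{\otimes n}$.

By the second equation in \eqref{eq:coassoc}, $J_n\Phi_i^{-1}$ is an iterated coproduct in which the factors $i$ and $i+1$ come from a single application of $\delta$. By the first equation, it is symmetric in these two factors. Thus $\psi\circ s_i=\psi$ for all $i$, which proves Proposition \ref{pr:DS}. \qed

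\end{document}
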